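# A second-moment proof of Bal's central limit theorem for random potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal proved that the homogenization error for $Pu_\varepsilon+q(x/\varepsilon)u_\varepsilon=f$, divided by $\varepsilon^{d/2}$, has a Gaussian limit. We give a short, self-contained proof that uses only two moments of $q$. A compactness argument replaces the four-point estimates of earlier proofs. An exact identity for the characteristic function replaces both the blocking argument and the appeal to a central limit theorem for mixing fields. The hypotheses are weaker than Bal's, and the convergence holds in law in $L^2(D)$.

## 1. The theorem and earlier work

### Setting

Let $D\subset\mathbb R^d$ be bounded and open. We write $\|\cdot\|$ for the norm of $L^2(D)$ and for the operator norm, $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm, and $\Rightarrow$ for convergence in law as $\varepsilon\to0$.

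The operator $P$ enters only through its inverse $\mathcal G$, an integral operator with kernel $G$. We make two assumptions.

**(G)** The kernel $G$ is real and symmetric, and $\kappa^2:=\sup_x\int_D G(x,y)^2\,dy<\infty$.

**(Q)** The real field $q$ on $\mathbb R^d$ is measurable, strictly stationary and centered, and $\mathbb E\,q(0)^2<\infty$. There is a bounded nonincreasing function $\phi$ with $\int_{\mathbb R^d}\phi(|z|)\,dz<\infty$ such that
$$
|\operatorname{Cov}(U,V)|\le \phi(\operatorname{dist}(A,B))\,(\mathbb EU^2\,\mathbb EV^2)^{1/2}\tag{1}
$$
for all Borel sets $A,B$ and all real $U\in L^2(\mathcal F_A)$, $V\in L^2(\mathcal F_B)$. Here $\mathcal F_A$ is the completed $\sigma$-algebra generated by $q(x)$, $x\in A$.

By (1), the covariance $R(z)=\mathbb E\,q(0)q(z)$ satisfies $|R(z)|\le R(0)\phi(|z|)$. Put $\sigma^2=\int R$ and $q_\varepsilon(x)=q(x/\varepsilon)$.

For $v\in L^2(D)$, let $T_v$ be the operator with kernel $G(x,y)v(y)$. Then
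$$
\|T_v\|\le\|T_v\|_{\rm HS}\le\kappa\|v\|,\qquad T_vw=T_wv,\qquad T_1=\mathcal G. \tag{2}
$$
Write $T=T_{q_\varepsilon}$. For $f\in L^2(D)$ and $u_0=\mathcal Gf$, the equation $(P+q_\varepsilon)u_\varepsilon=f$ means
$$
(I+T)u_\varepsilon=u_0 .
$$

This equation need not be solvable for every realization, so we follow Bal's convention. Fix $\gamma\in(0,1)$ and let $\Omega_\varepsilon=\{\|T^2\|>\gamma\}$. Off $\Omega_\varepsilon$ there is a unique solution, because $(I+T)^{-1}=(I-T^2)^{-1}(I-T)$. On $\Omega_\varepsilon$ the potential is replaced by $0$, so that $u_\varepsilon=u_0$.

Let $W$ be the standard $d$-parameter Wiener process, and define
$$
\Delta_\varepsilon=\frac{u_\varepsilon-u_0}{\varepsilon^{d/2}},\qquad
X_\varepsilon=-\frac{Tu_0}{\varepsilon^{d/2}},\qquad
X(x)=-\sigma\int_D G(x,y)u_0(y)\,dW_y .
$$

**Theorem.** *Assume (G) and (Q).*

**(a)** *For $m_1,\dots,m_k\in L^2(D)$, the integrals $\varepsilon^{-d/2}\int_D m_jq_\varepsilon$ converge jointly in law to $\sigma\int_D m_j\,dW$.*

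**(b)** *$\mathbb P(\Omega_\varepsilon)\to0$ and $\mathbb E\|\Delta_\varepsilon-X_\varepsilon\|\to0$.*

**(c)** *$\Delta_\varepsilon\Rightarrow X$ in $L^2(D)$. In particular, for every $M\in L^2(D)$,*
$$
\Big\langle \frac{u_\varepsilon-u_0}{\varepsilon^{d/2}},M\Big\rangle\Rightarrow-\sigma\int_D\mathcal GM(y)\,\mathcal Gf(y)\,dW_y .
$$

**(d)** *If $D$ is an interval and $G$ is Lipschitz, then $X_\varepsilon\Rightarrow X$ in $H^1(D)$, hence in $C(\overline D)$.*

### Earlier results

Figari, Orlandi and Papanicolaou [8] found the Gaussian limit for $-\Delta+\lambda+q_\varepsilon$ in dimension three. The general theorem is due to Bal [1, Theorems 2.8 and 2.10, Proposition 2.7]. In addition to (G) and (Q), he assumes:

- $\mathbb E\,q(0)^6<\infty$ and $\int\phi(|z|)^{1/2}dz<\infty$ (his $\varphi(2r)$ is our $\phi(r)$);
- $\sup_x\int_D|G(x,y)|^{2+\eta}dy<\infty$ for some $\eta>0$;
- $\varepsilon^{-d/2}\,\mathbb E[\mathbf 1_{\Omega_\varepsilon}\|q_\varepsilon\|]\to0$ (his hypothesis [H3]);
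- regularity of $\partial D$, $u_0$ and the test functions.

He obtains (a), (b) and the displayed part of (c). For $d=1$ he also obtains convergence of $X_\varepsilon$ in the space of continuous paths and of $\Delta_\varepsilon$ in $L^1(D)$. The theorem above contains all these statements.

Bal's proof has two parts. The first bounds $\mathbb E\,q(x_1)q(x_2)q(x_3)q(x_4)$ and uses that bound to estimate $T^2$ and $T^2u_0$. The latter requires three sixfold integrals of Green's functions. The second part cuts $D$ into cubes, removes boundary layers, proves asymptotic independence, and applies Bolthausen's theorem [4] in each cube.

Jing [10] and Bal–Jing [3] proved convergence in $L^2(D)$ for bounded potentials and second-order operators in dimensions $2$ and $3$. They also treat problems not considered here: periodic diffusion, semilinear terms and, in [10], higher dimensions. Their proofs still estimate the quadratic term through fourth-order moments. A four-point bound for this purpose is in [9], and an alternative way to control these moments is in [2]. Every earlier proof that I know uses such an estimate.

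### What is new

1. **No four-point estimate is needed.** The family $X_\varepsilon$ is tight, and $T$ tends to zero on each fixed vector. Hence $TX_\varepsilon\to0$, however $T$ and $X_\varepsilon$ are correlated (Lemma 2).
2. **No central limit theorem is quoted.** The Gaussian limit follows from identity (6) and dominated convergence, without cubes or blocks (Lemma 1).
3. **All four groups of extra hypotheses listed above are removed.**

I claim no novelty for the scalar limit theorem itself. For mixing lattice fields it is known under second moments [5, 13], by longer proofs. Deriving a differential equation for the characteristic function is the method of Stein [11] and Tikhomirov [12], also used in [4]. Identity (6) is a continuous, radial version of the telescoping sums used in this subject, for example in [7].

From probability, the proof uses only Lévy's continuity theorem, the Cramér–Wold device and Slutsky's lemma. It does not reproduce the rates in Bal's auxiliary lemmas, which are not part of his limit theorems.

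Sections 2–5 contain the whole proof. Section 6 applies it to the other limit theorems of [1]. Constants $C$ never depend on $\varepsilon$ or on the cutoffs $N,n,r$.

## 2. The variance bound

Put $\xi_\varepsilon=\varepsilon^{-d/2}q_\varepsilon$, a random element of $L^2(D)$. For $h\in L^2(D)$, extended by zero,
$$
\mathbb E\langle\xi_\varepsilon,h\rangle^2=\int R(z)\int h(x)h(x+\varepsilon z)\,dx\,dz\le\|R\|_{L^1}\|h\|^2 .
$$
Let $K$ be a deterministic Hilbert–Schmidt operator from $L^2(D)$ to a separable Hilbert space $H$ with orthonormal basis $(e_j)$. Taking $h=K^*e_j$ and summing over $j$ gives
$$
\mathbb E\|K\xi_\varepsilon\|_H^2\le\|R\|_{L^1}\|K\|_{\rm HS}^2 .\tag{3}
$$
The corresponding Gaussian vector is $K\dot W:=\sum_j\big(\int K^*e_j\,dW\big)e_j$. It satisfies $\mathbb E\|K\dot W\|_H^2=\|K\|_{\rm HS}^2$.

## 3. The Gaussian limit

**Lemma 1.** *For every such $K$, we have $K\xi_\varepsilon\Rightarrow\sigma K\dot W$ in $H$.*

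*Proof.* The operators $\sum_{j\le n}\langle\cdot,h_j\rangle e_j$ with $h_j\in C_c(D)$ are dense in the Hilbert–Schmidt norm. By (3), replacing $K$ by $K'$ changes the expectation of a bounded Lipschitz function of $K\xi_\varepsilon$ by at most $C\|K-K'\|_{\rm HS}$. The same holds for $\sigma K\dot W$. By the Cramér–Wold device it therefore suffices to prove, for $h\in C_c(D)$, that
$$
S:=\langle\xi_\varepsilon,h\rangle\Rightarrow\mathcal N(0,\nu),\qquad \nu=\sigma^2\|h\|^2 .
$$

*The identity.* Let $w(x)=\varepsilon^{d/2}h(\varepsilon x)$, so that $S=\int wq$, and let $\psi(t)=\mathbb Ee^{itS}$. Remove from $S$ the ball of radius $r$ around $x$:
$$
S_{x,r}=\int_{|y-x|\ge r}w(y)q(y)\,dy .
$$
This variable is measurable with respect to $\mathcal F_{\{y:|y-x|\ge r\}}$. Since $|w|\le C\varepsilon^{d/2}$,
$$
\mathbb E|S_{x,s}-S_{x,r}|\le Cr^d\varepsilon^{d/2}\qquad(0\le s\le r).\tag{4}
$$

Almost surely, $r\mapsto S_{x,r}$ is absolutely continuous, equals $S$ at $r=0$, and vanishes for large $r$. Integrating $\partial_re^{itS_{x,r}}$ over $r>0$ and using polar coordinates gives
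$$
e^{itS}-1=it\int w(x+z)\,q(x+z)\,e^{itS_{x,|z|}}\,dz .\tag{5}
$$
Since $q$ is centered, $\psi'(t)=i\int w(x)\,\mathbb E[q(x)(e^{itS}-1)]\,dx$. Inserting (5), we get
$$
\psi'(t)=-t\iint w(x)w(x+z)J(x,z)\,dx\,dz,\qquad
J(x,z)=\mathbb E\big[q(x)q(x+z)e^{itS_{x,|z|}}\big].\tag{6}
$$
Fubini's theorem applies because $w$ is bounded with compact support and $\mathbb E\,q(0)^2<\infty$.

*A bound for $J$.* The variable $q(x+z)e^{itS_{x,|z|}}$ depends only on the field at distance at least $|z|$ from $x$, and $q(x)$ is centered. Applying (1) to real and imaginary parts gives
$$
|J(x,z)|\le 2R(0)\,\phi(|z|).\tag{7}
$$

*The limit of $J$.* Fix $z$ and $t$, and put $Y=q(x)q(x+z)$. Then
$$
J(x,z)-R(z)\psi(t)=\mathbb E\big[Ye^{itS_{x,|z|}}\big]-\mathbb EY\;\mathbb Ee^{itS_{x,0}} .
$$
First replace $Y$ by $Y'=Y\mathbf 1_{|Y|\le N}$. Then use (4) to replace both exponents by $itS_{x,r}$, where $r>|z|$. What remains is $\operatorname{Cov}(Y',e^{itS_{x,r}})$, to which (1) applies. These three steps give
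$$
|J(x,z)-R(z)\psi(t)|\le 2\,\mathbb E|Y-Y'|+CN|t|\,r^d\varepsilon^{d/2}+2N\phi(r-|z|).
$$
By stationarity the right side does not depend on $x$. Letting $\varepsilon\to0$, then $r\to\infty$, then $N\to\infty$, we obtain
$$
\sup_x|J(x,z)-R(z)\psi(t)|\to0 .\tag{8}
$$

*Conclusion.* By (6),
$$
\psi'(t)+\nu t\psi(t)=-t\int\Big[\int w(x)w(x+z)J(x,z)\,dx-\|h\|^2R(z)\psi(t)\Big]dz .
$$
We have $\int|w(x)w(x+z)|\,dx\le\|h\|^2$ and $\int w(x)w(x+z)\,dx\to\|h\|^2$. So the bracket is bounded by $C\phi(|z|)$ by (7), and it tends to zero for each $z$ by (8). Hence $\psi'(t)+\nu t\psi(t)$ tends to zero and is bounded by $C|t|$. By dominated convergence,
$$
e^{\nu t^2/2}\psi(t)-1=\int_0^te^{\nu s^2/2}\big(\psi'(s)+\nu s\psi(s)\big)\,ds\to0 .
$$
Lévy's continuity theorem finishes the proof. ∎

## 4. The quadratic terms

**Lemma 2.** *We have $\mathbb E\|T^2\|\to0$. For every Hilbert–Schmidt operator $K$ on $L^2(D)$, we also have $\mathbb E\|TK\xi_\varepsilon\|\to0$.*

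*Proof.* By (2), $\mathbb E\|T\|^2\le\kappa^2|D|R(0)$. For deterministic $v$, (2) also gives $Tv=\varepsilon^{d/2}T_v\xi_\varepsilon$, so $\mathbb E\|Tv\|^2\le C\varepsilon^d\|v\|^2$ by (3). If $L$ is a deterministic Hilbert–Schmidt operator, taking $v=Le_j$ and summing yields
$$
\mathbb E\|TL\|^2\le C\varepsilon^d\|L\|_{\rm HS}^2 .\tag{9}
$$

For the first claim, split $q_\varepsilon=q'+q''$ with $q'=q_\varepsilon\mathbf 1_{|q_\varepsilon|\le N}$. The operator $T_{q'}$ is multiplication by $q'$ followed by $\mathcal G$, so
$$
\|T^2\|\le N\|T\mathcal G\|+\kappa\|T\|\,\|q''\| .
$$
By (9) and Cauchy–Schwarz,
$$
\mathbb E\|T^2\|\le CN\varepsilon^{d/2}+C\big(\mathbb E\,q(0)^2\mathbf 1_{|q(0)|>N}\big)^{1/2}.
$$
Let $\varepsilon\to0$ and then $N\to\infty$.

For the second claim, let $\Pi_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$. Then
$$
\|TK\xi_\varepsilon\|\le\|T\Pi_n\|\,\|K\xi_\varepsilon\|+\|T\|\,\|(I-\Pi_n)K\xi_\varepsilon\| .
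$$
By Cauchy–Schwarz, (9) and (3),
$$
\mathbb E\|TK\xi_\varepsilon\|\le C\sqrt n\,\varepsilon^{d/2}\|K\|_{\rm HS}+C\|(I-\Pi_n)K\|_{\rm HS}.
$$
Let $\varepsilon\to0$ and then $n\to\infty$. ∎

## 5. Proof of the theorem

**(a)** Apply Lemma 1 to the map $v\mapsto(\langle v,m_j\rangle)_{j\le k}\in\mathbb R^k$.

For the other parts take $K=-T_{u_0}$. By (2), $K$ is Hilbert–Schmidt and $X_\varepsilon=K\xi_\varepsilon$. Also $X=\sigma K\dot W$.

**(b)** Lemma 2 and Markov's inequality give $\mathbb P(\Omega_\varepsilon)\to0$. Off $\Omega_\varepsilon$ we have $(I+T)\Delta_\varepsilon=X_\varepsilon$, so
$$
\Delta_\varepsilon-X_\varepsilon=(I-T^2)^{-1}(T^2X_\varepsilon-TX_\varepsilon),\qquad \|(I-T^2)^{-1}\|\le\frac1{1-\gamma}.
$$
Put $\theta=\min(1,\|T^2\|)$. On $\Omega_\varepsilon$ we have $\Delta_\varepsilon=0$ and $\theta>\gamma$. In both cases,
$$
\|\Delta_\varepsilon-X_\varepsilon\|\le C\big(\|TX_\varepsilon\|+\theta\|X_\varepsilon\|\big).
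$$
By Lemma 2, $\mathbb E\|TX_\varepsilon\|\to0$ and $\mathbb E\theta^2\le\mathbb E\|T^2\|\to0$. By (3), $\mathbb E\|X_\varepsilon\|^2\le C$. Cauchy–Schwarz now gives (b).

**(c)** Lemma 1 gives $X_\varepsilon\Rightarrow X$ in $L^2(D)$. By (b) and Slutsky's lemma, $\Delta_\varepsilon\Rightarrow X$. The displayed formula follows because $K^*M=-u_0\,\mathcal GM$.

**(d)** As an operator into $H^1(D)$, $K$ has squared Hilbert–Schmidt norm
$$
\iint\big(G(x,y)^2+|\partial_xG(x,y)|^2\big)u_0(y)^2\,dx\,dy<\infty .
$$
Apply Lemma 1 with $H=H^1(D)$, which embeds continuously in $C(\overline D)$. ∎

## 6. Two complements

Neither complement is needed for the theorem. They show that the same argument gives the further limit laws in [1].

### 6.1. Green's function and simple eigenvalues

Let $\mathcal G_\varepsilon$ be the map $f\mapsto u_\varepsilon$, and let $\mathcal S\cong L^2(D\times D)$ be the space of Hilbert–Schmidt operators on $L^2(D)$. The map $K:v\mapsto-T_v\mathcal G$ from $L^2(D)$ to $\mathcal S$ has kernel $-G(x,y)G(y,z)$. Hence $\|K\|_{\rm HS}^2\le\kappa^4|D|$.

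Let $T$ and $\Pi_n$ act on $\mathcal S$ by left multiplication. We have $\|AZ\|_{\rm HS}\le\|A\|\|Z\|_{\rm HS}$, and $\Pi_n\to I$ strongly on $\mathcal S$. So the second part of Lemma 2 and the proofs of (b) and (c) apply unchanged. They give
$$
\frac{\mathcal G_\varepsilon-\mathcal G}{\varepsilon^{d/2}}\Rightarrow B\ \text{ in }\mathcal S,\qquad B(x,z)=-\sigma\int_DG(x,y)G(y,z)\,dW_y .
$$

Let $\lambda\neq0$ be a simple eigenvalue of $\mathcal G$ with unit eigenvector $e$. By the implicit function theorem, this eigenpair extends to a $C^1$ function of the operator near $\mathcal G$. This defines an eigenpair $(\lambda_\varepsilon,e_\varepsilon)$ of $\mathcal G_\varepsilon$ with probability tending to one.

The derivative in the direction $B$ satisfies $(\mathcal G-\lambda)\dot e=(\dot\lambda-B)e$. If $\mathcal Ge'=\lambda'e'$ with $\lambda'\ne\lambda$, a first-order Taylor expansion and Slutsky's lemma give, jointly,
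$$
\frac{\lambda_\varepsilon-\lambda}{\varepsilon^{d/2}}\Rightarrow-\sigma\lambda^2\int_De^2\,dW,\qquad
\frac{\langle e_\varepsilon-e,e'\rangle}{\varepsilon^{d/2}}\Rightarrow-\frac{\sigma\lambda\lambda'}{\lambda-\lambda'}\int_Dee'\,dW .
$$
These are the formulas of [1, Section 4] for $P+q_\varepsilon$, in the case of simple eigenvalues.

### 6.2. Random conductivity in one dimension

Theorem 3.4 of [1] concerns
$$
-(a_\varepsilon u')'+(q_0+q_\varepsilon)u=(\bar\mu+\mu_\varepsilon)f,\qquad u(0)=u(1)=0 .
$$
Here $q_0\ge0$ and $\bar\mu$ are constants, and $f$ is bounded. The fields $a,1/a,q,\mu$ are bounded, $a$ is positive, and $q,\mu$ are centered. They are jointly stationary and jointly satisfy (1) with $\phi^{1/2}$ integrable. Bal uses harmonic coordinates. We instead write the equation as a first-order system with a random potential.

Put $a^*=1/\mathbb E a^{-1}$ and $b=a^*/a-1$. Let $G$ be the Dirichlet Green's function of $-a^*\partial_x^2+q_0$, and let $u_0=\bar\mu\,\mathcal Gf$. With $p=a_\varepsilon u'/a^*$, the equation becomes
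$$
-a^*p'+q_0u=g_1:=(\bar\mu+\mu_\varepsilon)f-q_\varepsilon u,\qquad a^*(u'-p)=g_2:=a^*b_\varepsilon p .
$$
Eliminating $p$ on the left gives $-a^*u''+q_0u=g_1-g_2'$. The system is therefore equivalent to $(u,p)=\mathbf G(g_1,g_2)$, where $\mathbf G$ has the bounded kernel
$$
\begin{pmatrix}G&\partial_yG\\ \partial_xG&\partial_x\partial_yG\end{pmatrix}\qquad(x\ne y).
$$
The jump of $\partial_yG$ on the diagonal contributes $g_2/a^*$ to $u'$, and this term cancels in $p=u'-g_2/a^*$.

Set $\zeta=(\mu,q,b)$, $\xi_\varepsilon=\varepsilon^{-1/2}\zeta(\cdot/\varepsilon)$ and $T=\mathbf G\operatorname{diag}(q_\varepsilon,-a^*b_\varepsilon)$. Then
$$
(I+T)\,\frac{(u-u_0,\;p-u_0')}{\sqrt\varepsilon}
=\frac{\mathbf G(\mu_\varepsilon f-q_\varepsilon u_0,\;a^*b_\varepsilon u_0')}{\sqrt\varepsilon}=:K\xi_\varepsilon ,
$$
and $K$ is Hilbert–Schmidt. The first component of $K\xi_\varepsilon$ is $X_\varepsilon(x)=\langle\xi_\varepsilon,h_x\rangle$, where
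$$
h_x(y)=\big(G(x,y)f(y),\;-G(x,y)u_0(y),\;a^*\partial_yG(x,y)u_0'(y)\big).
$$

Sections 2–5 apply to this vector field. In Lemma 1, read $wq$ as $w\cdot\zeta$ and apply (7) and (8) to each pair of components. In Lemma 2, treat each matrix entry of $T$ separately. So the problem is uniquely solvable with probability tending to one, and
$$
\frac{u_\varepsilon-u_0}{\sqrt\varepsilon}\Rightarrow X\ \text{ in }L^2(0,1),\qquad X(x)=\int_0^1h_x(y)\cdot d\mathbf W_y .
$$
Here $\mathbf W$ is a Brownian motion in $\mathbb R^3$ with covariance matrix $\int\mathbb E[\zeta(0)\zeta(z)^{\mathsf T}]\,dz$. Modifying the coefficients on an event of vanishing probability does not affect this limit.

Bal also proves that the linear term $X_\varepsilon$ converges in $C[0,1]$. For this last assertion we follow his use of fourth moments. For $t_1\le\dots\le t_4$, applying (1) to the first point and to the last point gives
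$$
\Big|\mathbb E\prod_{k=1}^4\zeta_{i_k}(t_k)\Big|\le C\min\{\phi(t_2-t_1),\phi(t_4-t_3)\}\le C\phi(t_2-t_1)^{1/2}\phi(t_4-t_3)^{1/2}.
$$
Integrating as in Section 2 yields $\mathbb E\langle\xi_\varepsilon,h\rangle^4\le C\|h\|^4$. Since $\|h_x-h_{x'}\|^2\le C|x-x'|$, we get
$$
\mathbb E|X_\varepsilon(x)-X_\varepsilon(x')|^4\le C|x-x'|^2 .
$$
As $X_\varepsilon(0)=0$, Kolmogorov's criterion [6] gives tightness in $C[0,1]$, and Lemma 1 identifies the finite-dimensional limits. This proves Theorem 3.4 of [1], in the form with three correlated Brownian motions given there after its statement.
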